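# Disjoint Paths with Movable Terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study disjoint paths problems in which the terminals are not given but have to be chosen. Let $G$ be a graph of size $n$ embedded in a surface of Euler genus $g$, and let $H$ be a pattern of size $k$ with a list of admissible images for each vertex. We find a subdivision of $H$ that respects the lists in deterministic time $2^{O((k+g)^4)}n^{O(1)}$. This gives single-exponential algorithms for:

- Topological Minor Containment and Immersion Containment on planar graphs and on surfaces;
- Edge-Disjoint Paths on planar graphs and on surfaces;
- all of these problems, and Disjoint Paths, in the presence of $p$ apex vertices, in time $2^{\mathrm{poly}(k+g+p)}n^{O(1)}$.

To our knowledge, earlier algorithms were either at least doubly exponential in the parameter or had the parameter in the exponent of $n$, even on the plane. Our main tool shows that all but a few parts of a disc interact with its boundary through a constant number of elements of a free group, however many paths cross. We do not obtain a single-exponential algorithm for general graphs.

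## 1 Introduction

Algebraic methods handle path problems very well when it does not matter which terminal is joined to which. For instance, the determinantal sieving of Eiben, Koana and Wahlström [6] finds an $(S,T)$-linkage of rank $k$, in a matroid represented in characteristic 2, in time $2^kn^{O(1)}$. They name Disjoint Paths, where the pairing is prescribed, as a major remaining challenge for algebraic algorithms.

The general tool for prescribed pairings is the irrelevant vertex technique of Robertson and Seymour [18]. After the work of Cavallaro et al. [3], it takes time $2^{2^{\mathrm{poly}(k)}}n^2$. The second exponential is inherent in this approach. A planar instance can have treewidth $2^{\Omega(k)}$ and no irrelevant vertex [1], and dynamic programming is exponential in the treewidth.

On surfaces there is a way around this barrier. Schrijver [19] describes a solution by a potential with values in a free group, and finds one in polynomial time once its homotopy class is known. By enumerating few classes, Lokshtanov et al. [14] solved Planar Disjoint Paths in time $2^{O(k^2)}n^{O(1)}$; see also [4]. Cho, Oh and Wiederrecht [5] recently reached $2^{O(k^2+g^2)}n$ on surfaces.

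These algorithms need to know the terminals, because they work in the surface punctured at the terminals. In many problems the terminals are part of the solution. Examples are the branch vertices of a subdivision, the points where edge-disjoint paths cross, and the points where a path leaves the surface for an apex. Trying all positions puts the parameter into the exponent of $n$. We show that this search can be done in single-exponential time.

### 1.1 Results

The input consists of graphs $G$ and $H$ and a list $V_x\subseteq V(G)$ for each $x\in V(H)$. We write $k=|V(H)|+|E(H)|$. We seek an injective map that sends each $x$ into $V_x$, and for each edge of $H$ a path between the images of its ends.

- In **List Topological Minor**, the paths must be internally disjoint, and their inner vertices must avoid the images.
- In **List Immersion**, the paths must be edge-disjoint.

**Theorem 1.** *List Topological Minor can be solved deterministically in time $2^{O((k+g)^4)}n^{O(1)}$ on graphs embedded in a surface of Euler genus $g$, orientable or not.*

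**Theorem 2.** *Suppose we are given $p$ vertices of $G$ and an embedding of the rest of $G$ in a surface of Euler genus $g$. Then List Topological Minor and List Immersion can be solved deterministically in time $2^{\mathrm{poly}(k+g+p)}n^{O(1)}$.*

Unrestricted lists give the usual containment problems. A matching with singleton lists gives Disjoint Paths and Edge-Disjoint Paths. Table 1 lists some consequences.

| Problem | Existing | New |
|---|---|---|
| Planar Topological Minor Containment | at least doubly exponential [9, 10, 12] | $2^{O(k^4)}$ |
| Planar Immersion Containment | at least doubly exponential [12] | $2^{O(k^8)}$ |
| Planar Edge-Disjoint Paths | $2^{2^{\mathrm{poly}(k)}}$ [3], via line graphs | $2^{O(k^8)}$ |
| Disjoint Paths, genus $g$ plus $p$ apices | $2^{2^{\mathrm{poly}(k)}}$ [3] | $2^{O((k+g+p)^4)}$ |

*Table 1. Parameter dependence of the fixed-parameter algorithms known to us.*

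### 1.2 Overview

We split the surface recursively. For each region we keep a short list of ways to place terminals in it, such that one of them works whenever any placement does. Lists multiply when the terminals are shared among several subregions, but this happens only $O(k+g)$ times. The difficulty is to shorten a list when all terminals fall into a single subregion $B$ of a region $A$.

The boundary of $B$ may have $2^{\Omega(k)}$ vertices, so it admits doubly exponentially many crossing patterns. We avoid these patterns by looking at the annulus between the boundaries of $A$ and $B$. Section 5 proves two facts about it.

1. Suppose the annulus is long, or has no *tripod*, which is a system of three independent geodesics across it. Then 22 values of the potential, together with its holonomy, suffice to decouple the two sides.
2. Only few disjoint subregions near the boundary of a disc have a tripod.

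So we can split every region into few parts, each of which is decoupled from the outside by a short description. We then keep one placement per description.

### 1.3 Comparison to related work

Free-group potentials, their computation by 2-SAT, and the enumeration of homotopy classes are due to Schrijver [19]. Section 4 adapts them to our setting. Controlling the winding of paths in long rings is central in [14], and our treatment of long annuli is related.

Keeping a representative subfamily is a standard form of dynamic programming [8], usually justified by linear algebra. Here the justification is metric. Our bound on tripods resembles the use of Voronoi diagrams in planar graphs [15] and the bound on distance profiles in [13]. Section 3 combines Baker's shifting [2], heavy paths [20] and a theorem of Mazoit [16]. We believe the decoupling lemma and the recursion built on it are new.

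The algorithm is not a sieve, and it does not give the general algebraic algorithm asked for in [6].

**Structure of the paper.** Section 2 contains preliminaries. Section 3 removes large grid-like subgraphs, and Section 4 introduces potentials. Section 5 proves the two facts above. Sections 6 and 7 prove Theorems 1 and 2, and Section 8 concludes.

## 2 Preliminaries

Graphs may have parallel edges but no loops. Let $G$ be embedded in a closed surface $\Sigma$ of Euler genus $g$, and let $n$ bound its total number of vertices, edges and faces. We may assume that $G$ is connected and that all faces are discs. Otherwise we treat each component of $G$ with each union of components of $H$, and combine the answers by dynamic programming over subsets.

The *radial graph* $R$ has as *nodes* the vertices of $G$ and one *field* for each face. It has an edge for each corner of a face. The faces of $R$ are quadrilaterals, one for each edge of $G$, and we call them *cells*.

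A *region* is a connected surface with boundary obtained by gluing cells along some of the edges that they share in $\Sigma$. A node can have several copies on the boundary of a region. Distances in a region are measured in its own graph.

A *$t$-dartboard* with centre $v$ consists of $t$ disjoint cycles of $G$ that bound nested discs with $v$ inside the smallest. A *$t$-web* consists of $t$ disjoint cycles that bound nested discs, and $t$ disjoint paths that each meet all the cycles.

**Theorem 3** (Mazoit [16]). *There is $r=2^{O(k+g)}$ with the following property. Suppose $G$ has at most $k$ disjoint paths with prescribed ends, where one-vertex paths are allowed. Suppose $v$ is the centre of an $r$-dartboard whose largest disc has no end in its interior. Then $G-v$ also has such paths.*

We use tree–cotree decompositions [7], Gomory–Hu trees [11], and the following standard facts; see [17] for background on surfaces.

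- **(F1)** Let a graph be drawn in a disc. Suppose every curve from a vertex $v$ to the boundary that meets the graph only in vertices meets more than $t$ other vertices. Then breadth-first search in the radial graph finds a $t$-dartboard with centre $v$.
- **(F2)** Internally disjoint curves between two points of $\Sigma$ fall into $O(g+1)$ homotopy classes. The curves of one class lie in a disc bounded by two of them.
- **(F3)** An annulus is crossed by $t$ disjoint paths of $G$, or it has a non-contractible radial cycle of length $O(t)$. If $t$ disjoint paths cross $t$ disjoint non-contractible cycles of $G$ in an annulus, then $G$ has an $\Omega(t)$-web.
- **(F4)** Pairwise intersecting finite subtrees of a tree have a common point. For subtrees of a finite tree, a minimum hitting set has the size of a maximum disjoint subfamily, and can be found greedily.

## 3 Excluding large webs

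Theorem 3 does not apply directly, since any disc may contain listed vertices. We first clear some zones by shifting. This costs factors of $\log n$, which will be harmless.

**Lemma 4.** *In time $2^{O(k+g)}n^{O(1)}$ we can compute $2^{O(k+g)}\log n$ instances on subgraphs of $G$, such that the input is positive if and only if one of them is. None of these subgraphs has a $w_0$-web, where $w_0=2^{O(k+g)}\log^2 n$.*

*Proof.* Fix a root vertex. The *level* of a vertex is half its distance from the root in $R$. For $i\ge1$, let $U_i$ be the union of the closed faces incident with a vertex of level less than $i$. This set is connected and contains exactly the vertices of level at most $i$. Its boundary is a subgraph of $G$ on level $i$.

A component of $\Sigma\setminus U_i$ is an *$i$-basin*. Among the $(i+1)$-basins inside an $i$-basin, call one with the most faces *heavy* and the others *light*. A chain of nested basins has at most $\log n$ light steps.

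Let $\rho=r+3$. For an $i$-basin $K$, let $K^+$ be the $(i+2\rho)$-basin reached from $K$ by heavy steps, or the empty set if there is none. Call $K\setminus K^+$ the *zone* of $K$. If a vertex lies in this zone, then its chain of basins ends or takes a light step within the next $2\rho$ levels. This happens for at most $2\rho(1+\log n)$ values of $i$.

Put $Q=\lceil 2\rho k(1+\log n)\rceil+1$. For any solution there is a residue class modulo $Q$ such that no image of a vertex of $H$ lies in the zone of an $i$-basin with $i$ in that class. We produce one instance per class, and call the numbers $i$ in the class *chosen*.

First remove from all lists the vertices in zones of chosen basins. Then repeat the following as long as possible: delete a vertex of level $i+\rho$, for a chosen $i$, that is the centre of an $r$-dartboard whose largest closed disc contains no listed vertex. We search for such dartboards by (F1). Each deletion is safe, by Theorem 3 applied to a solution with its images removed. Call the resulting graph $G'$.

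*Claim. There is $q=O((g+1)r)$ such that, for every chosen $i$ and every $i$-basin $K$, the graph $G'$ has fewer than $q$ disjoint paths from $\Sigma\setminus K$ to $K^+$.*

Take $q$ such paths, each minimal. Join their first ends by a tree of curves in $U_i$, and their last ends by a tree of curves in $K^+$. By (F2), if $q$ is large enough, $2\rho+1$ of them lie side by side in a disc bounded by the outer two and by parts of the trees.

Let $v$ be a vertex of level $i+\rho$ on the middle path. A curve from $v$ to an outer path meets $\rho$ of the paths. A curve from $v$ to $U_i$ or to $K^+$ meets the boundaries of at least $\rho-1$ sets $U_j$ with $i<j\le i+2\rho$ and $j\ne i+\rho$. These boundaries are intact in $G'$.

So (F1) gives an $r$-dartboard around $v$ whose cycles avoid $U_i$ and $K^+$. Both sets are connected and reach the boundary of the disc, so they lie outside the dartboard. Hence its largest disc lies in the zone of $K$, and $v$ would have been deleted. This proves the claim.

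Now suppose $G'$ has a $w_0$-web. About half of its cycles have the root on the same side. Number these $C_1,C_2,\dots$ away from the root, and let $\ell_j$ be the lowest level on $C_j$. Then $\ell_{j+1}>\ell_j$, and for every $i\le \ell_j$ the far side of $C_j$ lies in a single $i$-basin.

Take $j=q+\lceil Q(\log n+3)\rceil$, which exists if $w_0$ is large enough. More than $\log n$ intervals $[i,i+2\rho]$ with $i$ chosen lie between $\ell_q$ and $\ell_j$. In one of them, the chain of basins containing the far side of $C_j$ takes only heavy steps. Let $K$ be its $i$-basin.

Each of $C_1,\dots,C_q$ has a vertex outside $K$, and $C_{j+1}$ lies in $K^+$. Any set of fewer than $q$ vertices misses one of $C_1,\dots,C_q$ and one path of the web. So it does not separate $\Sigma\setminus K$ from $K^+$. By Menger's theorem, this contradicts the claim. ∎

From now on $G$ has no $w_0$-web. We restore the assumptions of Section 2 and subdivide every edge once. Let $w\ge k+g$ be a sufficiently large constant multiple of $w_0$.

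## 4 Labellings

### 4.1 Tokens and configurations

We use $k$ *colours*, one for each vertex and each edge of $H$, and two *tokens* of each colour. The *group* of $x\in V(H)$ consists of both tokens of colour $x$ and one token of colour $e$ for each edge $e$ at $x$.

A *placement* chooses a *site* $v\in V_x$ for each $x$, and puts each token of the group of $x$ into a cell incident with $v$. A token of colour $x$ is *attached* to $v$. A token of an edge colour is attached to the other vertex of its cell, which is a subdivision vertex.

A *linkage* consists of $k$ disjoint paths, possibly single vertices, where the $i$th path joins the attachment vertices of colour $i$. The paths of vertex colours reserve the sites. So the instance is positive if and only if some placement has a linkage.

A *configuration* is a placement together with a set of *deleted* edges. It is *feasible* if it has a linkage that avoids the deleted edges. We also speak of the part of a configuration in a region, and draw a configuration into $R$ as follows.

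- For a deleted edge, join the two fields of its cell by a *chord* of length 0.
- For a token, double an edge of its cell at the attachment vertex, inside the cell, and puncture the resulting digon.

We extend the paths of a linkage to the punctures.

### 4.2 Potentials in a tree

Let $F$ be the free group on letters $a_1,\dots,a_k$. Let $T$ be its Cayley tree with every edge subdivided by a *midpoint*, and write $\operatorname{dist}$ for the distance in $T$. Let $\iota$ be the automorphism of $F$ that inverts each letter. The group $F\rtimes\langle\iota\rangle$ acts on $T$.

Let $A$ be a region or $\Sigma$, with a configuration. Lift its graph to the universal cover of the punctured surface. A *labelling* is a map $f$ from the lifted nodes to $T$ with the following properties.

1. Fields are mapped to elements of $F$, and vertices to midpoints.
2. Edges of $R$ are mapped to edges of $T$, and the two ends of a chord have equal labels.
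3. There is a homomorphism $\varphi$ from the deck group to $F\rtimes\langle\iota\rangle$, the *holonomy*, with $f(\gamma u)=\varphi(\gamma)f(u)$. Moreover, $\varphi(\gamma)\in F$ exactly when $\gamma$ preserves orientation.
4. A loop around a puncture of colour $i$ has holonomy conjugate to $a_i^{\pm1}$.

Up to translation, a labelling is determined by local data: for each edge of $R$, the signed letter that leads from the label of its field towards the label of its vertex. Hence labellings of regions can be glued if they agree, up to translation, along each common boundary component.

Call an edge of $G$ *active* if the two fields of its cell have different labels.

**Lemma 5.** *Every linkage of a configuration induces a labelling of $\Sigma$. Conversely, the active edges of a labelling of $\Sigma$ contain a linkage of the configuration.*

*Proof.* Orient the paths and the universal cover. Label a field by the word read along a curve from a base field, where crossing path $i$ contributes $a_i$ or $a_i^{-1}$ according to the direction. The fields around a vertex on a path have two adjacent labels, and the vertex gets the midpoint between them. Any other vertex gets an arbitrary midpoint next to the common label of its fields.

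Conversely, colour each vertex by the letter of the Cayley edge that contains its label. Both ends of an active edge have the same colour, and deleted edges are not active. Around a vertex, the field label changes an even number of times. It changes exactly at the active edges and at the punctured digons. By property 4, a digon of colour $i$ forces its vertex to have colour $i$.

So either the two attachment vertices of colour $i$ coincide, or they are the only vertices of odd degree among the active edges of colour $i$. In both cases they are connected within colour $i$. ∎

### 4.3 Finding labellings

A *scaffold* of $A$ is a connected subgraph that contains the boundary and all digons, and whose complementary regions are discs. Its *length* is its number of edges other than chords.

**Lemma 6.** *Suppose we are given a scaffold of length at most $D$, where $D\ge k+g$, and $O(g+1)$ marked nodes on it. In time $D^{O(k+g)}n^{O(1)}$ we can list $D^{O(k+g)}$ guides, each consisting of a holonomy and of labels for one lift of each marked node, with the following property. For every linkage of every configuration that extends the given one to $\Sigma$, the induced labelling of $A$ agrees with a guide up to translation.*

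*Proof.* A tree–cotree decomposition of the scaffold gives $O(k+g)$ loops at a base field that generate the fundamental group. Add tree paths to the marked nodes. For a marked vertex, stop at an adjacent field and try all $2k$ midpoints.

Perturb these curves so that they are simple and meet only at the base. Each crosses the linkage $O(D)$ times, since crossings occur only near vertices. It suffices to enumerate the words read along the curves.

Consider the graph formed by the curves and the paths, ignoring paths that cross no curve. Call the base, the ends of the curves and the punctures *special*. Their number and their total degree are $O(k+g)$. A face is special if it is incident with a special point.

If a non-special face is a bigon, remove it by an isotopy of the linkage. This does not change the words as elements of $F$. Assume no bigon is left, and let $c(P)$ count the corners of a face $P$ at crossings. Euler's formula gives

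$$\sum_P\Bigl(\chi(P)-\frac{c(P)}4\Bigr)=\chi(\Sigma)-\sum_{v\text{ special}}\Bigl(1-\frac{\deg v}2\Bigr)\ge -O(k+g).$$

A non-special disc with four corners, a *rectangle*, contributes 0. Every other non-special face contributes at most $-c(P)/12$, because its number of corners is even. Each of the $O(k+g)$ special faces contributes at most $1-c(P)/4$. So the faces other than rectangles have $O(k+g)$ corners in total.

The segments of the linkage between consecutive crossings therefore form $O(k+g)$ parallel bands. Each band matches an interval of crossings on one side of a curve with another such interval, preserving or reversing the order. There are $D^{O(k+g)}$ ways to specify the bands and the crossings next to the punctures. Given this information, we trace each path from its first puncture and obtain the letter and sign of every crossing. ∎

**Lemma 7.** *Given a holonomy and prescribed labels for some lifted nodes, including a base field, we can decide in polynomial time whether a labelling exists, and find one.*

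*Proof.* We check property 4 directly, and choose one lift of each field near the base. The labels then have polynomial length. Elements of $F$ at pairwise distance at most 1 in the unsubdivided Cayley tree lie on one edge, so vertex labels can be filled in at the end.

The remaining constraints have two forms. Either $f(u)$ and $\psi f(u')$ must be at distance at most $\varepsilon\in\{0,1\}$ in that tree, for a known automorphism $\psi$, or $f(u)$ must lie on a given vertex or edge.

Introduce a Boolean variable for each statement "the non-empty word $y$ is a prefix of $f(u)$". Membership of a label in a half-tree is a literal. A distance constraint forbids the two labels to lie in half-trees at distance more than $\varepsilon$. So all constraints, including the consistency of prefixes, are 2-clauses.

There are exponentially many clauses, but only polynomially many have no negative literal. For a distance constraint, these come from pairs of edges on the path from $1$ to $\psi(1)$. Call the variables of such clauses *seeds*.

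For each seed, propagate all implications. This stores one word per field, and stops at a conflict or when the length bound is exceeded, so it takes polynomial time. A set of seeds extends to a solution exactly when it satisfies the positive clauses and no one or two of its closures conflict. This is a 2-SAT instance of polynomial size. ∎

## 5 Collars

A *collar* is a connected plane graph $N$ with two distinguished faces, whose other faces are cells without tokens or deleted edges. We write $X$ and $Z$ for the boundary walks of the distinguished faces. They need not be simple or disjoint. An annular region is a collar. If $B$ is a disc inside a disc region $A$, the *collar of $B$ in $A$* is obtained by removing from $A$ everything interior to $B$.

The universal cover of $N$ is a strip with boundary walks $\tilde X$ and $\tilde Z$. We order the positions on these walks linearly. Let $\theta$ be the deck translation, and let $d$ be the distance in the strip. A labelling of $N$ has holonomy $\alpha=\varphi(\theta)\in F$. Fix a shortest $X$–$Z$ path $\gamma$.

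**Lemma 8.** *If $a\ge0$ and $|\gamma|\ge a+2w$, then $N$ has a non-contractible cycle of length at most $w$ whose nodes are at distance between $a$ and $a+2w$ from $X$.*

*Proof.* The level curves of the distance from $X$ give $\Omega(w)$ disjoint non-contractible cycles of $G$ at distances between $a+w/2$ and $a+3w/2$. Since $G$ has no $w_0$-web, (F3) gives a non-contractible radial cycle of length at most $w$ between the first and the last of them. It meets $\gamma$ within this range of distances. ∎

For positions $x\le x'$ on $\tilde X$ and $z\le z'$ on $\tilde Z$, put

$$\Delta(x,x';z,z')=d(x,z')+d(x',z)-d(x,z)-d(x',z').$$

Every $x$–$z'$ path meets every $x'$–$z$ path, so $\Delta\ge0$. Since $\Delta$ is additive in both intervals, it can only grow when they grow.

A *tripod* consists of increasing sequences $(x_i)_{i\in\mathbb Z}$ on $\tilde X$ and $(z_i)_{i\in\mathbb Z}$ on $\tilde Z$ such that, for all $i$,

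$$x_{i+3}=\theta x_i,\qquad z_{i+3}=\theta z_i,\qquad \Delta(x_i,x_{i+1};z_i,z_{i+1})>0.$$

A collar is *long* if $|\gamma|\ge10w^2$. It is *loose* if it is long or has no tripod. In the rest of this section we assume $|X|,|Z|,|\gamma|\le W$, for a bound $W=w^{O(1)}$ that is fixed in Section 6.

### 5.1 Extending boundary labels

For $\alpha\ne1$, let $\xi$ be the attracting end of the axis of $\alpha$. For $\alpha=1$, let $\xi$ be the end $a_1a_1a_1\cdots$. In both cases $\alpha$ fixes $\xi$.

**Lemma 9.** *Let $b$ assign labels to the nodes of $\tilde X\cup\tilde Z$, with elements of $F$ for fields and midpoints for vertices. Suppose that $b(\theta u)=\alpha b(u)$ and $\operatorname{dist}(b(u),b(u'))\le d(u,u')$ for all $u,u'$. Then $b$ extends to a labelling $\hat b$ in which every node $c$ has an owner: a boundary node $u$ such that $\hat b(c)$ lies on the ray from $b(u)$ to $\xi$, at distance $d(u,c)$ from $b(u)$.*

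*Proof.* Root $T$ at $\xi$, and let the height increase by one with each step towards $\xi$. For a node $c$, consider the balls with centre $b(u)$ and radius $d(u,c)$. They intersect pairwise, so they have a common point.

The highest point of each ball is an ancestor of this common point. Let $\hat b(c)$ be the lowest of these highest points, and let the corresponding $u$ own $c$. Then $\hat b(c)$ lies in all the balls, so $\hat b$ extends $b$. It has the right type by parity, and it is equivariant because $\alpha$ fixes $\xi$.

If $c$ and $c'$ are adjacent, the heights of their labels differ by exactly one. Suppose $c'$ has the higher label. Then an owner of $c$ also owns $c'$, so $\hat b(c')$ is the parent of $\hat b(c)$. ∎

### 5.2 Decoupling

Fix a field $x_0$ on $\tilde X$. A *state* consists of an element $\alpha\in F$ and labels for at most 22 nodes of the strip, including the label $1$ for $x_0$. A labelling *has* this state if one of its translates has this holonomy and these labels.

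**Lemma 10 (Decoupling).** *For a loose collar $N$, we can compute a set of $w^{O(k+g)}$ states in time $w^{O(k+g)}n^{O(1)}$, with the following property. Let $f$ be induced by a linkage of a configuration with no token or deleted edge in $N$. Then the set contains a state $\sigma$ such that:*

1. *some labelling of $N$ with the same boundary labels as $f$ has state $\sigma$;*
2. *for every labelling $f'$ of $N$ with state $\sigma$, some labelling of $N$ agrees with $f$ on $\tilde X$ and with a translate of $f'$ on $\tilde Z$.*

*Proof.* Normalise $f(x_0)=f'(x_0)=1$, and let $\alpha$ be the holonomy of $f$.

**Case 1: $N$ is long.** Lemma 8 gives non-contractible cycles $X'$ and $Z'$, of length at most $w$ and at distance at least $5w^2$ from each other. Let $N'$ be the annulus between them, and let $Y$ be a shortest non-contractible cycle in $N'$. Its length $\mu$ is at most $w$. The translation length $\tau$ of $\alpha$ in $T$ is at most $\mu$, since $f$ maps one period of $\tilde Y$ to a walk from a point to its image under $\alpha$.

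Suppose $\tau=\mu$. Every labelling with holonomy $\alpha$ then maps $\tilde Y$ isometrically onto the axis of $\alpha$. Let $\sigma$ record $\alpha$ and the label of one node of $\tilde Y$. Then $f$ and $f'$ agree on $\tilde Y$, and we glue them there.

Suppose $\tau<\mu$, and let $\sigma$ record only $\alpha$. We keep $f$ outside $X'$ and a translate of $f'$ inside $Z'$, and fill $N'$ by Lemma 9. Only the inequalities between $\tilde X'$ and $\tilde Z'$ need checking, and we measure $d$ in the cover of $N'$.

If $\alpha=1$, translate $f'$ so that a field of $Z'$ gets the label of a field of $X'$. All relevant distances in $T$ are then at most $2w$, as required.

If $\alpha\ne1$, fix a node $u_0$ and put

$$\pi(u)=\frac{\tau}{\mu}\,\min_{j\in\mathbb Z}\bigl(d(\theta^ju_0,u)+j\mu\bigr).$$

The minimum exists, because a closed walk of winding number $j$ in an annulus has length at least $|j|\mu$. The function $\pi$ is $(1-1/w)$-Lipschitz, and $\pi(\theta u)=\pi(u)+\tau$.

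Parametrise the axis by arc length as $\lambda(t)$, so that $\alpha\lambda(t)=\lambda(t+\tau)$. Every period of $f(\tilde X')$ meets the axis. So there is a constant $t_1$ such that $f(x)$ is within distance $2w$ of $\lambda(\pi(x)+t_1)$ for all $x\in\tilde X'$. The same holds for $f'$ on $\tilde Z'$, with a constant $t_2$.

Replacing $f'$ by some $\alpha^jf'$ makes $|t_1-t_2|\le w$. Since $d(x,z)\ge5w^2$, we get

$$\operatorname{dist}(f(x),f'(z))\le 5w+(1-1/w)\,d(x,z)\le d(x,z).$$

In both subcases $f$ itself has state $\sigma$. The states are listed by Lemma 6, with scaffold $X\cup Z\cup\gamma\cup Y$.

**Case 2: $N$ has no tripod.** Replace $f$ by the extension of its own boundary labels from Lemma 9.

A lift of $\gamma$ starts at a node owned from $\tilde X$ and ends at a node owned from $\tilde Z$. So it has equal or consecutive nodes $c$ and $c'$, owned by positions $x\in\tilde X$ and $z\in\tilde Z$ respectively. Let $\Omega$ consist of a shortest $x$–$c$ path, the step from $c$ to $c'$, and a shortest $c'$–$z$ path.

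The labelling $f$ maps both shortest paths isometrically. Hence any labelling with holonomy $\alpha$ that agrees with $f$ at $x,c,c',z$ agrees with it on $\Omega$ and on all its translates.

Let $I$ be the set of positions from $x$ to $\theta x$, and $J$ the set of positions from $z$ to $\theta z$. Call $I_0\subseteq I$ *sufficient* if, for every $z'\in J$ and $t\in T$, the inequalities

$$\operatorname{dist}(f(x'),t)\le d(x',z')\tag{1}$$

for $x'\in I_0$ imply the same inequalities for all $x'\in I$.

*Claim. A minimal sufficient set $I_0$ has at most 17 elements.*

Write $I_0=\{x_1<x_2<\cdots\}$ and $s_i=f(x_i)$. By minimality, for each $i$ there are $z_i\in J$ and $t_i\in T$ that violate (1) for $x_i$ and satisfy it for the rest of $I_0$. Direct the tree path $[s_i,t_i]$ from $s_i$ to $t_i$. Say that two indices *conflict* if their paths traverse some edge in opposite directions.

No four indices conflict pairwise. If they did, their paths would share a point by (F4), and each conflict would occur on an edge at that point. The first path has at most two edges there, so two of the other three would traverse the same edge in the same direction. Such paths do not conflict.

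The Ramsey number $R(4,4)$ is 18. So if $|I_0|\ge18$, there are four indices without conflicts, say $1,2,3,4$. For any two of them, counting the contribution of each edge of $T$ gives

$$\operatorname{dist}(s_i,t_j)+\operatorname{dist}(s_j,t_i)\ge\operatorname{dist}(s_i,t_i)+\operatorname{dist}(s_j,t_j).$$

Together with the choice of the $z_i$ and $t_i$, this yields

$$d(x_i,z_j)+d(x_j,z_i)>d(x_i,z_i)+d(x_j,z_j).$$

Since $\Delta\ge0$, it follows that $z_1<z_2<z_3<z_4$, and that $\Delta(x_i,x_{i+1};z_i,z_{i+1})>0$ for $i=1,2,3$. We also have $x_4\le\theta x_1$ and $z_4\le\theta z_1$, so $\Delta(x_3,\theta x_1;z_3,\theta z_1)>0$. The first three pairs therefore generate a tripod. This contradiction proves the claim.

Let $\sigma$ record $\alpha$ and the labels at $x_0,x,c,c',z$ and $I_0$. Then statement 1 holds.

For statement 2, by Lemma 9 it is enough to show that $\operatorname{dist}(f(x'),f'(z'))\le d(x',z')$ for all $x'\in\tilde X$ and $z'\in\tilde Z$. Take a shortest $x'$–$z'$ path.

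- If it meets a translate of $\Omega$, then $f$ and $f'$ agree at the meeting point, and the triangle inequality applies.
- Otherwise its ends lie between the same two consecutive translates. By equivariance we may assume $x'\in I$ and $z'\in J$. As $f'$ is a labelling that agrees with $f$ on $I_0$, the point $t=f'(z')$ satisfies (1) on $I_0$. Hence it satisfies (1) on $I$.

It remains to list the states. By equivariance we may move each recorded node into a fixed period, so there are $W^{O(1)}$ choices of nodes. Lemma 6 lists $\alpha$ and the labels of the boundary nodes. The label of $c$ lies within distance $2W$ of $1$, on a ray from some $\alpha^jf(x)$ to $\xi$. There are $W^{O(1)}$ such points, and likewise for $c'$. ∎

### 5.3 Tripods are rare

**Lemma 11.** *Let $A$ be a disc region with boundary $X$. Consider discs in $A$ with pairwise disjoint sets of cells, whose collars satisfy $|X|,|Z|,|\gamma|\le W$. Only $W^{O(1)}$ of these collars have a tripod. Moreover, we can test for a tripod in polynomial time.*

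*Proof.* Consider a tripod. Choose half-integers $\delta_i$, periodic with period 3, such that

$$d(x_i,z_i)-d(x_{i+1},z_i)<\delta_i<d(x_i,z_{i+1})-d(x_{i+1},z_{i+1}).$$

Then $|\delta_i|\le W$. Define weights by $\omega_1=0$ and $\omega_{i+1}=\omega_i+\delta_i$. Since $\Delta\ge0$, the function $z\mapsto d(x_i,z)-d(x_{i+1},z)$ is non-decreasing. Hence

$$\omega_j+d(x_j,z_i)>\omega_i+d(x_i,z_i)\qquad\text{for all } j\ne i.\tag{2}$$

Choose shortest $x_i$–$z_i$ paths $P_i$ periodically. If two of them met, exchanging their tails would contradict (2). So they project to three disjoint simple paths in the collar.

Each projection meets $\gamma$ in at most $W+1$ nodes. So the ends of $P_i$ are $O(W)$ periods apart, and $P_i$ has length $O(W^2)$. This also bounds the search for a tripod.

The *type* of a tripod consists of the positions $x_1,x_2,x_3$ on $X$ and the numbers $\delta_1,\delta_2,\delta_3$. There are $W^{O(1)}$ types. The three paths of one tripod use interior edges of at most $O(W^2)$ other discs.

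So if too many collars have tripods, we find two discs $B$ and $B'$ with tripods of the same type, where the paths $P_i$ of $B$ avoid the interior of $B'$, and the paths $P'_i$ of $B'$ avoid the interior of $B$.

Draw $A$ in the sphere and remove a point inside each of $B$ and $B'$. Pass to the universal cover of the resulting annulus, and fix a lift of the outer face of $A$. Lift $P_i$ and $P'_i$, for $i=1,2,3$, from this face.

Each union $P_i\cup P'_i$ is connected, and touches the lifted outer face and both sides of the cover. The three unions cannot be disjoint, since this would give a planar drawing of a $K_{3,3}$ minor. So the lifts of some $P_i$ and $P'_j$ with $i\ne j$ meet at a node $c$.

Follow $P_i$ to $c$, return along $P'_j$, and close up along $X$. This curve lifts to a closed curve, so it has the same winding number around $B$ as around $B'$. Consequently, in the covers of both collars, the lift of $P_i$ from $x_i$ meets at $c$ the lift of $P'_j$ from the same position $x_m$, where $m\equiv j\pmod 3$.

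Let $\ell$ and $\ell'$ be the lengths of $P_i$ and $P'_j$ up to $c$. Applying (2) to $B$ gives $\omega_m+\ell'>\omega_i+\ell$. Applying it to $B'$ gives $\omega_i+\ell>\omega_m+\ell'$. This is a contradiction. ∎

## 6 Representative configurations

### 6.1 Splitting the surface

Put $L=20w^2$, and let $W$ be a sufficiently large constant multiple of $wL$. We construct a tree of regions. Its root is $\Sigma$ cut open along one edge of $R$, and its leaves are single cells.

**Lemma 12.** *In time $w^{O(1)}n^{O(1)}$ we can construct such a tree, with polynomially many regions, each of boundary length at most $W$. Each non-leaf region $A$ is split into $w^{O(1)}$ children in one of three ways.*

- *(a) $A$ is a disc. Each child is a single cell, or a disc with a loose collar in $A$.*
- *(b) $A$ is not a disc, and it is cut along one arc that does not cut off a disc.*
- *(c) $A$ is not a disc. One child $B$ is obtained by removing disjoint long collars along all boundary components. The other children are these collars, cut open into discs.*

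*All these collars satisfy $|X|,|Z|,|\gamma|\le W$.*

*Proof.* Suppose first that $A$ is not a disc. Grow a breadth-first forest from its boundary. Each non-forest edge with both ends at depth at most $L$ closes an arc of length at most $2L+1$, which may run twice along a stem. If one of these arcs does not cut off a disc, use (b).

Otherwise, the part of $A$ up to depth $L$, together with the discs cut off, forms disjoint annuli along the boundary components. Lemma 8 gives a cycle of length at most $w$ in each annulus, at depth between $L/2$ and $L/2+2w$. Cut along these cycles and along shortest paths to them. This is (c).

The root has $1-\chi=g$, and each cut of type (b) increases the total Euler characteristic by one. So there are at most $g$ such cuts, and every region has at most $g+1$ boundary components. All boundary lengths produced so far are $O((g+1)L)\le W$.

Now let $A$ be a disc with boundary $X$. We proceed in two steps.

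*Step 1: enclosing the deep part.* Call a cell *deep* if all its nodes are at distance at least $L-2$ from $X$. In the dual graph, contract each connected set of deep cells to one node. Also contract the outer face, and all cells with a node at distance less than $L/2$ from $X$, to a root.

By Lemma 8, each deep node is separated from the root by a cut of size at most $w$. Take a Gomory–Hu tree. On the path from each deep node to the root, take the edge of weight at most $w$ that is closest to the root.

The corresponding sides are equal or disjoint. Each is one side of a minimum cut, so it is a disc bounded by a cycle of length at most $w$. These discs contain all deep cells. Their distance from $X$ is between $L/2$ and $L$, so their collars are long.

Collapse each of these discs to a single face. All remaining nodes were within distance $L$ of $X$. Rerouting around the discs shows that they are now within distance $wL$.

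*Step 2: hitting the tripods.* In the collapsed graph, take the spanning tree formed by a breadth-first forest from $X$ and all but one edge of $X$. The other edges define a dual tree on the faces of $A$.

A *segment* is a subtree of the dual tree that has at most two leaving edges and no face incident with an edge of $X$. Glue its faces along the dual tree, and zip up every edge that the boundary walk traverses and immediately retraces. This gives a disc. Its boundary consists of at most two non-tree edges and at most two paths in the breadth-first forest, so it has length at most $4wL+2$.

There are polynomially many segments. Call a segment *bad* if its collar in $A$ has a tripod. By Lemma 11 and (F4), we can mark $W^{O(1)}$ faces that hit all bad segments. Also mark the faces incident with edges of $X$, and then all branching nodes of the subtree spanned by the marked faces.

The unmarked components of the dual tree are segments, and none is bad. Since faces have length at most $w$, there are $W^{O(1)}$ of them. The children of $A$ are these segments and the marked faces, with the collapsed discs restored. This gives (a).

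In (a) and (c) the children have disjoint, strictly smaller sets of cells. Hence the tree has polynomial size. ∎

### 6.2 Shortening a list

Let $M=w^{O((k+g)^2)}$, with a sufficiently large constant.

**Lemma 13.** *Let $B$ be a child of $A$ with a loose collar as in (a), or the child $B$ in (c). Let $\mathcal L$ be a list of configurations of $A$ whose tokens and deleted edges all lie in $B$, with scaffolds of length $w^{O(1)}$. In time $|\mathcal L|M^{O(1)}n^{O(1)}$ we can compute a list $\mathcal L'$ of size at most $M$ such that:*

1. *each member of $\mathcal L'$ arises from a member of $\mathcal L$ by deleting edges of $B$, and has a scaffold of length $O((k+g)W)$;*
2. *if a feasible configuration of $\Sigma$ restricts on $A$ to a member of $\mathcal L$, it stays feasible when this part is replaced by a suitable member of $\mathcal L'$.*

*Proof.* There are at most $g+1$ collars. Consider the at most $M$ tuples of states from Lemma 10, with one state per collar. For each tuple and each member of $\mathcal L$, list the guides of Lemma 6, marking the base field of every collar. Use Lemma 7 to search for a labelling of $A$ that agrees with the guide and has these states. For each tuple, keep one successful configuration and its labelling $f'$, if there is one.

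Consider the active edges of $f'$ in $B$. In each of their components, keep a tree that connects the boundary nodes and attachment vertices of that component. Delete all other edges of $B$, and add the result to $\mathcal L'$.

The kept forest divides $B$ into at most $W+1$ parts. The fields within one part are joined by chords. So $B$ now has diameter $O(W)$. A tree–cotree decomposition with a shortest-path tree gives a scaffold of $B$ of length $O((k+g)W)$. Adding the boundary of $A$ and a shortest path across each collar gives a scaffold of $A$.

For statement 2, take a linkage of the feasible configuration, with labelling $f$. Lemma 10 gives a state for each collar. By its first statement, $f$ can be modified in the collars to have these states. The modification preserves the holonomy and the labels of the base fields. So the search succeeded for this tuple, and kept some configuration with a labelling $f'$.

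By the second statement of Lemma 10, we can glue $f$ outside $A$ to $f'$ on $B$. This is a labelling of $\Sigma$ for the new placement, so its active edges contain a linkage by Lemma 5. The forest preserves all connections within each colour. Hence a linkage survives the deletions. ∎

### 6.3 The algorithm

A *request* for a region $A$ specifies which tokens lie in $A$. For each group with a token in $A$, it also specifies one of two things:

- the group is *free*, meaning that all its tokens lie in $A$ and its site is interior to $A$; or
- the group is *anchored* at a given site on the boundary of $A$.

Each region has $w^{O(k)}$ requests. A list of configurations of $A$ satisfying a request $S$ is *representative* if the following holds: whenever a feasible configuration of $\Sigma$ satisfies $S$ in $A$, it stays feasible when its part in $A$ is replaced by a suitable member of the list.

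*Proof of Theorem 1.* After Lemma 4, we compute a representative list $\mathcal L(A,S)$ for every region and request, from the leaves up. Every member is stored with a scaffold.

For a disc without tokens, the list contains only the empty configuration, with the boundary as scaffold. This is representative, because restoring deleted edges preserves feasibility. For a single cell, the request determines the placement.

Otherwise, enumerate all ways to *distribute* $S$ among the children. The site of a free group either is interior to one child, which then receives the group as a free group, or is an admissible vertex on the boundaries of the children, where the group becomes anchored. Each anchored token is assigned to a child. There are $w^{O(k)}\le M$ distributions.

For each distribution, take the product of the lists of the children, and use the unions of their scaffolds. Replacing the parts in the children one at a time shows that the union of these products is representative.

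We shorten the product by Lemma 13 in two cases:

- in (a), if all tokens lie in one child that is not a single cell;
- in (c), if all tokens lie in $B$, including when there are none.

In both cases the other children carry the empty configuration, so the lemma applies and the list remains representative.

To bound the sizes, define the *load* of $(A,S)$ as $s=|S|+1-\chi(A)$, where $|S|$ is the number of tokens. The load is at most $2k+g$, and it is zero exactly for discs without tokens. For each distribution, one of the following holds:

- the product is shortened, or comes from a single cell, and so has size at most $M$;
- the children have total load at most $s-1$;
- the children have total load $s$, and at least two of them have positive load.

Induction over the tree now gives $|\mathcal L(A,S)|\le M^{3s-1}$ for $s\ge1$. Indeed, the three cases contribute at most $M$, $\max(1,M^{3s-4})$ and $M^{3s-2}$ configurations per distribution.

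The same case distinction bounds the scaffolds. A stored scaffold is assembled in $O(k+g)$ steps from shortened configurations, single cells and boundaries of token-free discs. Each step adds length $w^{O(1)}$. So all scaffolds have length $w^{O(1)}$, as Lemma 13 requires.

At the root, consider all requests that contain every token. For each listed configuration, apply Lemmas 6 and 7 to $\Sigma$. By Lemma 5 and representativity, some test succeeds if and only if the instance is positive, and a successful test yields a solution.

The total time is $w^{O((k+g)^3)}n^{O(1)}$, where $w=2^{O(k+g)}\log^2n$. Since $(\log n)^c\le c^{O(c)}n$ for all $c\ge2$, this is $2^{O((k+g)^4)}n^{O(1)}$. ∎

## 7 Applications

### 7.1 Immersions and edge-disjoint paths

**Theorem 14.** *List Immersion can be solved in time $2^{O((k^2+g)^4)}n^{O(1)}$ on graphs embedded in a surface of Euler genus $g$.*

*Proof.* Two paths *cross* at a common inner vertex if their pairs of edges alternate around it. Choose a solution with the fewest edges and, subject to that, the fewest crossings.

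Then no two paths cross twice. Otherwise, exchange their portions between the two crossings. This removes both crossings and does not increase the number of crossings with other paths. If it creates a repeated vertex, we can save an edge.

Replace each vertex $v$ of degree $\delta$ by a grid with $\delta$ columns and $k$ rows. Attach the edges of $v$ to the top row in their cyclic order, and add a *hub* adjacent to the whole bottom row. This preserves the embedding. Replace each list by the corresponding hubs.

We route the solution through the grids as follows. A path that ends at $v$ runs down its column to the hub. A path that passes through $v$ runs down one column, along a private row, and up another column. Paths whose two columns are closer together receive higher rows.

Two passing paths then meet exactly when they cross, and do so once. In addition, each of the at most $2k$ path ends meets at most $k$ passing paths. So the routed solution is a subdivision of a pattern $H'$ that arises from $H$ by inserting $O(k^2)$ meeting points of degree four.

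There are $2^{O(k^2\log k)}$ such patterns. We give the meeting points unrestricted lists and apply Theorem 1 to each pattern. Conversely, a subdivision of $H'$ gives edge-disjoint walks between the appropriate hubs. Contracting the grids and shortening the walks gives an immersion in $G$. ∎

For Edge-Disjoint Paths, attach a new pendant vertex for each terminal. Then let $H$ be a matching with singleton lists.

### 7.2 Apices

*Proof of Theorem 2.* Guess which vertices of $H$ are mapped to which apices. For each edge of $H$, guess the sequence of apices on its path, and subdivide the edge accordingly. Also guess which of the resulting pattern edges are realised by an edge of $G$ between two apices. Check that enough such edges exist, and remove those pattern edges.

Subdivide every edge between an apex and a non-apex. Then delete the apices from $G$ and from the pattern. The subdivision vertices become pendant vertices, which fit into the surface. Every pattern edge that loses an end $a$ receives a new leaf in its place. The list of this leaf consists of the subdivision vertices that were adjacent to $a$.

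Solutions of the new instance correspond to solutions of the original instance that agree with the guess. The new pattern has size $O(k+p)$ for topological minors, since each apex is used once. It has size $O(k(p+1))$ for immersions. There are $2^{\mathrm{poly}(k+p)}$ guesses, so Theorems 1 and 14 complete the proof. ∎

## 8 Conclusions

Choosing the terminals of a linkage on a surface can be done in single-exponential time. The reason is that an annulus without a tripod transmits only a constant number of group elements, and that tripods are rare.

### 8.1 Open questions

The main question remains whether Disjoint Paths can be solved in time $2^{\mathrm{poly}(k)}n^{O(1)}$ on all graphs. The graph minor structure theorem describes the relevant graphs by surfaces, apices, vortices and clique-sums. Theorem 2 handles surfaces and apices with polynomial dependence in the exponent. Vortices are beyond our method, because a vortex can run through a collar and constrain the potential along its whole length.

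We have not optimised the exponents. Can Planar Topological Minor Containment be solved in time $2^{O(k^2)}n^{O(1)}$, as Planar Disjoint Paths can? It would also be interesting to replace Lemma 13 by a determinantal sieve, which might reduce the space usage to polynomial.
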